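\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Capacity, medians and the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B.-Y. Chen's theorem that a capacity condition on
complex lines implies $K_\Omega\gtrsim\delta_\Omega^{-2}$ for a bounded
pseudoconvex domain $\Omega\subset\mathbb C^n$. The planar estimate comes from
one explicit test function and Jensen's inequality, with no Green function and
no $\bar\partial$-equation. The case of $C^0$ boundary and Chen's other
sufficient conditions are deduced.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open set in $\mathbb C^n$ and let
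$$
K_\Omega(z)=\sup\left\{|f(z)|^2: f\in\mathcal O(\Omega),\ \int_\Omega|f|^2\le1\right\}
$$
be its Bergman kernel on the diagonal. Write $\delta_\Omega$ for the boundary
distance, $B(z,r)$ for the open ball, $|\cdot|$ for Lebesgue measure and
$\mathcal C_l$ for logarithmic capacity. Complex lines are identified
isometrically with $\mathbb C$.

The extension theorem of Ohsawa and Takegoshi \cite{OT} reduces lower bounds for
$K_\Omega$ on bounded pseudoconvex domains to lower bounds on planar slices. In
the plane, such bounds were related to the capacity of the complement by Zwonek
\cite{Zwonek} and Pflug--Zwonek \cite{PZ}. The purpose of this note is to give a
simple proof of the main theorem of Chen \cite{Chen}, which we state pointwise
and with explicit dependence on the parameters.

\begin{theorem}[cf. \cite{Chen}, Theorem 1.1]\label{th:main}
Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain, and let
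$\alpha>1$, $\varepsilon>0$. If $z\in\Omega$ lies on a complex line $\mathcal L$
with
\begin{equation}\label{eq:hyp}
\mathcal C_l\big(\mathcal L\cap B(z,\alpha\delta_\Omega(z))\cap\Omega^c\big)
\ge\varepsilon\,\delta_\Omega(z),
\end{equation}
then
$$
K_\Omega(z)\ge C\,\varepsilon^2\alpha^{-4}\,\delta_\Omega(z)^{-2},
$$
where $C>0$ depends only on $n$ and $\operatorname{diam}\Omega$. In particular,
if every $z\in\Omega$ lies on such a line, then
$K_\Omega\gtrsim\delta_\Omega^{-2}$ on $\Omega$.
\end{theorem}

We also recover its consequences.

\begin{theorem}[cf. \cite{Chen}, Theorem 1.2 and Proposition 1.3]\label{th:cases}
A bounded pseudoconvex domain $\Omega\subset\mathbb C^n$ satisfies
$K_\Omega\gtrsim\delta_\Omega^{-2}$ in each of the following cases.
\begin{enumerate}
\item[$(a)$] $\partial\Omega$ is $C^0$: near each boundary point, in suitable
affine coordinates, $\Omega$ is the region below the graph of a continuous
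function.
\item[$(b)$] For some $\varepsilon,r_0>0$ one has
$|B(p,r)\cap\Omega^c|\ge\varepsilon|B(p,r)|$ whenever $p\in\partial\Omega$ and
$0<r\le r_0$.
\item[$(c)$] $\Omega$ is the interior of $\overline\Omega$, and
$\overline\Omega$ is $\mathcal O(U)$-convex for some open
$U\supset\overline\Omega$.
\item[$(d)$] $\Omega=\{z\in U:\rho(z)<0\}$ for a continuous psh function $\rho$
on some open $U\supset\overline\Omega$.
\item[$(e)$] $\Omega$ is a Runge domain.
\end{enumerate}
\end{theorem}

The difficulty in Theorem \ref{th:main} is one-dimensional. For an open set
$D\subset\mathbb C$ and $z\in D$ put
$$
c_D(z):=\mathcal C_l\big(\{(u-z)^{-1}:u\in\mathbb C\setminus D\}\big).
$$
We shall prove the following directly from the definition of capacity.

\begin{theorem}\label{th:planar}
For every open set $D\subset\mathbb C$ and every $z\in D$,
$$
K_D(z)\ge\frac{e}{4\pi}\,c_D(z)^2 .
$$
\end{theorem}

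This inequality is known; what we contribute is the proof. It is a non-sharp
form of the inequality $c_D^2\le\pi K_D$ conjectured by Suita \cite{Suita}.
Ohsawa \cite{Ohsawa} obtained it with $750\pi$ in place of $\pi$, and B\l ocki
first with $2\pi$ \cite{Blocki07} and then with $\pi$ \cite{Blocki13}; see also
\cite{BL}. Our constant is $4\pi/e<1.48\,\pi$.

We know of two earlier routes to the planar case of Theorem \ref{th:main}. Chen
\cite{Chen} compares the Dirichlet, Green and logarithmic capacities, and uses
Harnack's inequality to confine a sublevel set of the Green function to a small
disc. He then applies a bound for $K_D$ in terms of the area of that set, which
rests on $L^2$ estimates for $\bar\partial$. Alternatively, one may quote one of
the results on Suita's conjecture just mentioned. Their proofs use weighted
estimates for $\bar\partial$ or the associated Laplacian, or the variation of
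Bergman kernels. The proof below needs none of these tools, nor the existence of
equilibrium measures. For $n=1$ it is entirely self-contained. For $n>1$ we pass
from a line to $\Omega$ by the Ohsawa--Takegoshi theorem, as in \cite{Chen}.

Our test function is a Cauchy transform. This idea goes back to Carleson
\cite{Carleson}, who produced $L^2$ holomorphic functions from the difference of
two probability measures. Quantitative versions appear in \cite{Zwonek},
\cite{PZ} and \cite{XZ}. The transform of a single positive measure is not
square integrable at infinity, and under \eqref{eq:hyp} it gives only
$\delta_\Omega^{-2}|\log\delta_\Omega|^{-1}$ (cf. \cite{Chen}, Theorem 1.5). We
multiply the measure by the conjugate of the unit vector pointing away from its
geometric median. This one choice makes the total mass zero, makes the value of
the test function a positive number $M$, and lets Jensen's inequality bound the
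norm in terms of the same $M$. We have not seen this step elsewhere.

\begin{remark}
We claim no novelty for the geometric ideas in the proof of Theorem
\ref{th:cases}. Cases $(b)$ and $(d)$ follow \cite{Chen}, where the argument for
$(d)$ is credited to Pflug and Zwonek. Translating discs across a graph is a
standard use of the continuity principle (cf. \cite{KR}, \cite{WY}). It replaces
the localization, the $\bar\partial$-problem and the Docquier--Grauert theorem
used for $(a)$ in \cite{Chen}. The $C^0$ estimate, and domains that are Runge
along complex lines, are also discussed in Chen's recent lectures
\cite[Chapter 1]{ChenLectures}.
\end{remark}

\section{Capacity and energy}

For a compactly supported Borel probability measure $\mu$ on $\mathbb C$ put
$$
I(\mu):=\iint\log|w-w'|\,d\mu(w)\,d\mu(w').
$$
By definition, $\mathcal C_l(E)$ is the supremum of $e^{I(\mu)}$ over all such
$\mu$ with $\operatorname{supp}\mu\subset E$. If $I(\mu)>-\infty$, then
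$\log|w-w'|$ is $\mu\otimes\mu$-integrable. In particular the diagonal is a null
set and $\mu$ has no atoms.

The next lemma is the classical expression of energy as a Dirichlet integral
(cf. \cite{Landkof}, Chapter I). We include a proof.

\begin{lemma}\label{lm:energy}
Suppose $I(\mu)>-\infty$, and let $h$ be a bounded Borel function with
$\int h\,d\mu=0$. Then the almost everywhere defined function
$f(\zeta)=\int\frac{h(w)}{\zeta-w}\,d\mu(w)$ satisfies
$$
\int_{\mathbb C}|f|^2=-2\pi\iint h(w)\overline{h(w')}\,\log|w-w'|\,d\mu(w)\,d\mu(w').
$$
\end{lemma}

\begin{proof}
For distinct $w,w'\in\operatorname{supp}\mu$ put $s=|w-w'|$ and
$k(\zeta)=(\zeta-w)^{-1}(\bar\zeta-\bar w')^{-1}$. Since
$$
k(w'+re^{i\theta})=\frac1{r^2}\cdot\frac1{1-(w-w')e^{-i\theta}/r},
$$
the mean of $k$ over the circle $|\zeta-w'|=r$ is $r^{-2}$ for $r>s$ and $0$ for
$r<s$. For large $T$, the integral of $k$ over $|\zeta-w'|<T$ is therefore
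$2\pi\log(T/s)$. Moving the centre of this disc to $0$ changes it by a set of
area $O(T)$, on which $k=O(T^{-2})$. Hence, uniformly in $w,w'$,
$$
\int_{|\zeta|<T}k=2\pi\log T-2\pi\log s+O(1/T).
$$
Multiply by $h(w)\overline{h(w')}$ and integrate against $\mu\otimes\mu$. The
left side becomes $\int_{|\zeta|<T}|f|^2$, and the term $\log T$ disappears
because $\int h\,d\mu=0$. Letting $T\to\infty$ gives the formula.

To justify the use of Fubini's theorem, note that if the nearer of $w,w'$ is at
distance $r$ from $\zeta$, then the other is at distance at least
$\max\{r,s/2\}$. Thus
$$
\int_{|\zeta|<T}|k|\le4\pi\int_0^{2T}\frac{dr}{\max\{r,s/2\}}
=4\pi\left(1+\log\frac{4T}s\right),
$$
which is $\mu\otimes\mu$-integrable.
\end{proof}

\section{Lower bounds of the Bergman kernel}

\subsection{Proof of Theorem \ref{th:planar}}
We may assume $z=0$ and $c_D(0)>0$. Let $\mu$ be any probability measure with
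compact support in $\{1/u:u\notin D\}$ and $I(\mu)>-\infty$. The function
$a\mapsto\int|w-a|\,d\mu(w)$ is continuous and tends to infinity with $|a|$. Fix
a point $a$ where it attains its minimum $M>0$, that is, a geometric median of
$\mu$. Put
$$
h(w):=\frac{\bar w-\bar a}{|w-a|}\quad(w\ne a),\qquad h(a):=1.
$$
For $b\in\mathbb C$, differentiate $\int|w-a-tb|\,d\mu(w)$ at its minimum point
$t=0$. We may do so under the integral, since $\mu(\{a\})=0$ and the difference
quotients are bounded by $|b|$. This gives
$\operatorname{Re}\big(b\int h\,d\mu\big)=0$ for all $b$. Consequently
\begin{equation}\label{eq:median}
\int h\,d\mu=0,\qquad \int w\,h\,d\mu=\int(w-a)\,h\,d\mu=M.
\end{equation}

The test function is
$$
g(u):=\int\frac{w\,h(w)}{1-uw}\,d\mu(w),\qquad u\in D.
$$
It is holomorphic, because $uw\ne1$ for $u\in D$ and
$w\in\operatorname{supp}\mu$, and $g(0)=M$. If $f$ is as in Lemma
\ref{lm:energy}, then for $u\in D\setminus\{0\}$ we get from \eqref{eq:median}
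$$
f(1/u)=u\int\left(\frac1{1-uw}-1\right)h(w)\,d\mu(w)=u^2g(u).
$$
The substitution $\zeta=1/u$ now shows that
$\int_D|g|^2\le\int_{\mathbb C}|f|^2$.

Set $P(w,w'):=1-\operatorname{Re}\big(h(w)\overline{h(w')}\big)$. Then $P\ge0$
since $|h|=1$, and by \eqref{eq:median} the $\mu$-integral of $P$ in either
variable equals $1$. So $P\,d\mu\,d\mu$ is a probability measure, both of whose
marginals are $\mu$. Taking real parts in Lemma \ref{lm:energy} and using
Jensen's inequality, we obtain
\begin{align*}
\frac1{2\pi}\int_{\mathbb C}|f|^2
&=\iint\log|w-w'|\;P\,d\mu\,d\mu-I(\mu)\\
&\le\log\iint\big(|w-a|+|w'-a|\big)\,P\,d\mu\,d\mu-I(\mu)\\
&=\log(2M)-I(\mu).
\end{align*}
Since $\log x\le x/e$, it follows that
$$
\int_D|g|^2\le\pi\log\big(4M^2e^{-2I(\mu)}\big)
\le\frac{4\pi}e\,e^{-2I(\mu)}\,|g(0)|^2 .
$$
Thus $K_D(0)\ge\frac e{4\pi}e^{2I(\mu)}$, and it remains to take the supremum
over $\mu$. \qed

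\subsection{Proof of Theorem \ref{th:main}}
We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form, obtained
by applying the statement for hyperplanes $n-1$ times.

\smallskip
\emph{If $\Omega\subset\mathbb C^n$ is bounded and pseudoconvex and $\mathcal L$
is a complex line, then every $L^2$ holomorphic function $g$ on
$\Omega\cap\mathcal L$ has a holomorphic extension $G$ to $\Omega$ with
$\int_\Omega|G|^2\le C_0\int_{\Omega\cap\mathcal L}|g|^2$, where $C_0$ depends
only on $n$ and $\operatorname{diam}\Omega$.}
\smallskip

Identify $\mathcal L$ with $\mathbb C$ so that $z=0$. Put
$D=\Omega\cap\mathcal L$, $R=\alpha\delta_\Omega(z)$ and
$E=\{u\notin D:|u|<R\}$. For $u,u'\in E$ we have
$|1/u-1/u'|\ge|u-u'|/R^2$. Pushing a measure on $E$ forward by $u\mapsto1/u$
therefore lowers $I$ by at most $2\log R$, so that
$c_D(0)\ge\mathcal C_l(E)/R^2$. By Theorem \ref{th:planar} and \eqref{eq:hyp},
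$$
C_0K_\Omega(z)\ge K_D(0)\ge\frac e{4\pi}\cdot\frac{\mathcal C_l(E)^2}{R^4}
\ge\frac e{4\pi}\cdot\frac{\varepsilon^2}{\alpha^4}\,\delta_\Omega(z)^{-2}.
$$
This is the assertion. \qed

\subsection{Proof of Theorem \ref{th:cases}}
Write $\delta=\delta_\Omega(z)$, and let $z^*$ be a boundary point nearest to
$z$. Since $K_\Omega\ge1/|\Omega|$, it suffices to verify \eqref{eq:hyp} for
small $\delta$, with $\alpha=2$ and a fixed positive constant.

We recall two facts about compact planar sets \cite[Theorems 5.3.1 and
5.3.2]{Ransford}: a $1$-Lipschitz map does not increase capacity, and a subset
of $\mathbb R$ of measure $m$ has capacity at least $m/4$. Let $\mathcal L$ be a
complex line through $z$. Apply these facts to the map $w\mapsto|w-z|$ on
$\mathcal L\cap\overline{B(z,R)}\cap\Omega^c$ and let $R\uparrow2\delta$. This
gives
\begin{equation}\label{eq:proj}
\mathcal C_l\big(\mathcal L\cap B(z,2\delta)\cap\Omega^c\big)\ge
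\tfrac14\,\big|\{0<r<2\delta:\mathcal L\cap\partial B(z,r)\not\subset\Omega\}\big|.
\end{equation}

\begin{proof}[Proof of $(b)$]
Let $\delta\le r_0$. For $v$ in the unit sphere $S$ put
$A_v=\{0<r<2\delta:z+rv\notin\Omega\}$, and let $\sigma$ be surface measure on
$S$. As $B(z^*,\delta)\subset B(z,2\delta)$, polar coordinates give
$$
\varepsilon\,\frac{\sigma(S)}{2n}\,\delta^{2n}\le|B(z,2\delta)\cap\Omega^c|
\le(2\delta)^{2n-1}\int_S|A_v|\,d\sigma(v).
$$
So $|A_v|\ge\varepsilon\delta/(n4^n)$ for some $v$, and \eqref{eq:proj} applies
to $\mathcal L=z+\mathbb Cv$.
\end{proof}

By a \emph{disc} we now mean a closed round disc $\Delta$ in a complex line,
with boundary circle $\partial\Delta$. In the remaining cases we find $r_0>0$
with the following property.
\begin{equation}\label{eq:fill}
\text{Every disc $\Delta$ of radius at most $r_0$ with
$\partial\Delta\subset\Omega$ lies in $\Omega$.}
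\end{equation}
This is enough. Indeed, let $2\delta\le r_0$ and let $\mathcal L$ join $z$ to
$z^*$. For $\delta<r<2\delta$ the disc $\mathcal L\cap\overline{B(z,r)}$
contains $z^*$, so by \eqref{eq:fill} its boundary does not lie in $\Omega$. The
right side of \eqref{eq:proj} is then at least $\delta/4$.

\begin{proof}[Proof of $(d)$ and $(c)$]
Take $r_0<d(\overline\Omega,U^c)$, so that every disc as in \eqref{eq:fill} lies
in $U$. In case $(d)$, the maximum principle gives $\rho<0$ on $\Delta$. In case
$(c)$, for all small $b\in\mathbb C^n$ we still have
$\partial\Delta+b\subset\Omega$. By the maximum principle $\Delta+b$ lies in the
$\mathcal O(U)$-hull of $\overline\Omega$, which is $\overline\Omega$. Hence
$\Delta$ lies in the interior of $\overline\Omega$, which is $\Omega$.
\end{proof}

\begin{proof}[Proof of $(e)$]
A pseudoconvex Runge domain contains the polynomial hull of each of its compact
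subsets \cite[Theorem 2.7.3]{Hormander}. The hull of $\partial\Delta$ contains
$\Delta$, so \eqref{eq:fill} holds for every $r_0$.
\end{proof}

\begin{proof}[Proof of $(a)$]
Given $p\in\partial\Omega$, let $v$ be a short vector pointing downwards in the
coordinates at $p$. Then $p+v\in\Omega$, and every sufficiently small
neighbourhood $V$ of $p$ satisfies
$$
V+v\subset\Omega,\qquad(\Omega\cap V)+tv\subset\Omega\quad(0\le t\le1).
$$
By compactness of $\partial\Omega$, there is $r_0>0$ such that every disc of
radius at most $r_0$ that meets $\partial\Omega$ lies in one of these sets $V$.
A disc with $\partial\Delta\subset\Omega$ that misses $\partial\Omega$ lies in
$\Omega$ by connectedness. So we need only consider $\Delta\subset V$ with
$\partial\Delta\subset\Omega$.

The circles $\partial\Delta+tv$, $0\le t\le1$, form a compact subset of
$\Omega$, on which $\delta_\Omega\ge\eta$ for some $\eta>0$. Suppose
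$\Delta+tv\subset\Omega$ for some $t\in[0,1]$. Since $-\log\delta_\Omega$ is
psh, the maximum principle gives $\delta_\Omega\ge\eta$ on $\Delta+tv$. Hence
$\Delta+sv\subset\Omega$ whenever $|s-t|\,|v|<\eta$. Starting from
$\Delta+v\subset\Omega$, we reach $\Delta\subset\Omega$ in finitely many steps.
\end{proof}

\end{document}
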